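\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Cstar}{\mathrm{C}^*}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\qand}{\quad\text{and}\quad}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremx}{Theorem}
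\renewcommand{\thetheoremx}{\Alph{theoremx}}

\begin{document}

\title[Bessel vectors and analytic functionals]
{Bessel vectors and analytic functionals for the non-commutative disc algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clou\^atre, Martin and Timko proved two versions of the F. and M. Riesz theorem
for functionals vanishing on the non-commutative disc algebra. One provides a
Riesz representation without singular summands, and the other characterizes
weak-$*$ continuity by means of the universal structure projection. We give short
proofs of both that use no structure theory of free semigroup algebras and work
for any number of generators, including one. An orthogonality computation
produces a wandering vector, and a two-term formula converts square summability
of coefficients into weak-$*$ continuity. This proves the first theorem. The
second, along with the existence of the projection in its statement, then follows
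by duality.
\end{abstract}

\maketitle

\section{Introduction}

According to the theorem of F. and M. Riesz, a measure on the circle which
integrates every analytic polynomial to zero is absolutely continuous.
Clou\^atre, Martin and Timko \cite{CMT} determined what becomes of this fact when
the coordinate function is replaced by several isometries with orthogonal ranges.
The purpose of this note is to derive their two main theorems from textbook
material.

We first fix the setting. Let $d\geq1$, let $\bF_d^+$ be the set of words in the
letters $1,\ldots,d$, and write $|w|$ for the length of a word $w$. The Fock space
$\fF^2_d$ has an orthonormal basis $\{e_w:w\in\bF^+_d\}$, and carries the
isometries given by $L_ve_w=e_{vw}$. Their closed linear span is the
non-commutative disc algebra $\A_d$. It generates a norm closed operator system
$\cS_d$ and a $\Cstar$-algebra $\fT_d$. We write $\cL_d$ for the weak operator
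closure of $\A_d$, and $\V_d$ for the weak-$*$ closure of $\cS_d$ in
$B(\fF^2_d)$. The quotient of $\fT_d$ by the compact operators is the Cuntz
algebra $\cO_d$, and $q:\fT_d\to\cO_d$ is the quotient map. All representations
of $\Cstar$-algebras are unital $*$-representations.

Let $\tau$ be a bounded linear functional on a unital $\Cstar$-algebra $\fT$. By
a \emph{polar triple} $(\pi,\xi,\eta)$ for $\tau$ we mean a representation $\pi$
of $\fT$, a cyclic vector $\xi$ and a vector $\eta$ satisfying
\[
\|\xi\|^2=\|\eta\|^2=\|\tau\| \qand \tau(t)=\ip{\pi(t)\xi,\eta},\quad t\in\fT.
\]
When $\fT=\cO_d$, such a triple is a \emph{Riesz representation} if the action of
$\A_d$ on $\ol{\pi(q(\A_d))\xi}$ is unitarily equivalent to its action on
$\fF^2_d$. This requires $\xi\neq0$, so the zero functional must be excluded from
the first theorem \cite[Theorem 4.4]{CMT}. The absolute value $|\tau|$ and the
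notion of singularity are recalled in Section \ref{S:prelim}.

\begin{theoremx}\label{T:A}
Every non-zero bounded linear functional $\tau$ on $\cO_d$ vanishing on $q(\A_d)$
has a Riesz representation $(\pi,\xi,\eta)$ such that $\pi$ has no singular
summand and $|\tau|(t)=\ip{\pi(t)\xi,\xi}$ for $t\in\cO_d$. If
$(\pi',\xi',\eta')$ is any polar triple for $\tau$, then some unitary $U$
satisfies $U\xi=\xi'$, $U\eta=\eta'$ and $U\pi(\cdot)U^*=\pi'$.
\end{theoremx}

The second theorem \cite[Theorem 5.3]{CMT} involves the \emph{universal structure
projection}. This is the projection $\fq\in\A_d^{**}$ for which
\begin{enumerate}[{\rm (a)}]
\item $\fq a\fq=\fq a$ for all $a\in\A_d$, and
\item the assignment $a(I-\fq)\mapsto a$, $a\in\A_d$, extends to a unital,
completely isometric, weak-$*$ homeomorphic algebra isomorphism of
$\A_d^{**}(I-\fq)$ onto $\cL_d$.
\end{enumerate}
Its existence and uniqueness will be proved along the way. We denote by
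$\wh\tau$ the weak-$*$ continuous extension of a functional $\tau$ to the bidual
of its domain.

\begin{theoremx}\label{T:B}
A bounded linear functional $\tau$ on $\cS_d$ vanishing on $\A_d$ has a weak-$*$
continuous extension to $\V_d$ if and only if $\wh\tau(\fq a^*-a^*\fq)=0$ for
every $a\in\A_d$.
\end{theoremx}

The proofs in \cite{CMT} start from the structure theorem of Davidson, Katsoulis
and Pitts \cite[Theorem 2.6]{DKP}, which supplies $\fq$ and is used there to rule
out singular summands. For Theorem \ref{T:B} they also invoke Kennedy's rigidity
theorem \cite[Theorem 3.6]{Ken}. That result rests in turn on the factorization of
non-commutative Toeplitz operators and on the fact that $\cL_d$ is spanned by
isometries. It requires $d\geq2$, and the case $d=1$ is treated separately in
\cite[Section 3]{CMT} by appealing to the classical theorem. Later, Jury, Martin
and Timko \cite{JMT} obtained a related but inequivalent F. and M. Riesz theorem
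from the Lebesgue decomposition theory of row isometries. Analytic functionals on
general $\Cstar$-algebras are studied in \cite{CT} and \cite{BC}.

None of these results is used below. Our inputs are the polar decomposition of a
functional, the universal representation, Fej\'er's kernel and elementary duality.
Section \ref{S:Riesz} contains the two lemmas that carry the argument, and the
proof of Theorem \ref{T:A}. The explicit formula \eqref{E:twoterm} found there
does the work of the rigidity theorem. In Section \ref{S:ext} we reverse the order
of \cite{CMT}: the projection $\fq$ is obtained from the description of analytic
functionals by the bipolar theorem. Theorem \ref{T:B} is then a short computation.

Several of the ideas have earlier sources. Lemma \ref{L:wandering} is a
pared-down form of the Wold decomposition argument of \cite[Lemma 4.3]{CMT}; see
\cite{Pop} for that decomposition and \cite{HL} for the classical projection
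method. Our Bessel vectors are the images of $e_\emptyset$ under the intertwiners
of Davidson, Li and Pitts, who related the ranges of such operators to $\fq$ using
the structure theorem \cite[Theorem 2.7 and Proposition 5.2]{DLP}. Accordingly,
the conclusions of Proposition \ref{P:q} are known from \cite{DKP} and \cite{DLP}.
The link between F. and M. Riesz theorems and projections in the bidual of a
subalgebra is also familiar; see for instance \cite{CH} and \cite{BC}. The
contribution of this note is the direct route to these facts and to the two
theorems.

\section{Preliminaries}\label{S:prelim}

Inner products are linear in the first variable. Everything in this section is
standard, and we include the short arguments for completeness.

\subsection{Polar triples}
Let $\tau$ be a bounded linear functional on a unital $\Cstar$-algebra $\fT$. The
polar decomposition \cite[Section 12.2]{Dix} provides a positive functional
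$|\tau|$ on $\fT$ of norm $\|\tau\|$ and a partial isometry $f\in\fT^{**}$ with
$\tau(t)=\wh{|\tau|}(f^*t)$ for $t\in\fT$.

\begin{lemma}\label{L:polar}
The functional $\tau$ has a polar triple $(\pi,\xi,\eta)$, which is unique up to
unitary equivalence. Moreover, $\eta$ is cyclic for $\pi$ and
$|\tau|=\ip{\pi(\cdot)\xi,\xi}$.
\end{lemma}
\begin{proof}
Let $(\pi,\xi)$ be the GNS pair of $|\tau|$, extend $\pi$ to a normal
representation $\wh\pi$ of $\fT^{**}$, and put $\eta=\wh\pi(f)\xi$. Then
$\tau=\ip{\pi(\cdot)\xi,\eta}$ and
$\|\tau\|\leq\|\xi\|\|\eta\|\leq\|\xi\|^2=\|\tau\|$, so this is a polar triple.

Choose contractions $c_n\in\fT$ with $\tau(c_n)\to\|\tau\|$. For any polar triple
$(\pi',\xi',\eta')$,
\[
\|\pi'(c_n)^*\eta'-\xi'\|^2\leq2\|\tau\|-2\operatorname{Re}\tau(c_n)\to0.
\]
Hence $\eta'$ is cyclic, and $\ip{\pi'(t)\xi',\xi'}=\lim_n\tau(c_nt)$ does not
depend on the triple. Thus $U\pi(t)\xi=\pi'(t)\xi'$ defines a unitary intertwining
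$\pi$ and $\pi'$. Finally,
$\ip{\pi'(t)\xi',U\eta}=\tau(t)=\ip{\pi'(t)\xi',\eta'}$ for all $t$, so
$U\eta=\eta'$.
\end{proof}

\subsection{Fej\'er means}
The next lemma is the usual Ces\`aro summation on Fock space; compare \cite{DP}.
We write $(\V_d)_*$ for the Banach space of weak-$*$ continuous functionals on
$\V_d$.

\begin{lemma}\label{L:fejer}
There are complete contractions $\Sigma_n$ on $B(\fF^2_d)$ with
$\Sigma_n(\cL_d)\subset\A_d$ and $\Sigma_n(\V_d)\subset\cS_d$, such that
$\Sigma_n(b)\to b$ weak-$*$ for every $b$. Consequently, $\cL_d$ is the weak-$*$
closure of $\A_d$, and restriction identifies $(\V_d)_*$ isometrically with a
closed subspace of the dual of $\cS_d$.
\end{lemma}
\begin{proof}
For $z\in\bT$ put $U_ze_w=z^{|w|}e_w$, and let $\Sigma_n(b)$ be the average of
$U_zbU_z^*$ against the $n$-th Fej\'er kernel. This complete contraction
multiplies the matrix entry $\ip{be_v,e_w}$ by $\max\{0,1-|k|/n\}$, where
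$k=|w|-|v|$. Hence $\Sigma_n(b)\to b$ weak-$*$. Also, $\Sigma_n$ multiplies $L_w$
and $L_w^*$ by a scalar which vanishes when $|w|\geq n$, so it maps $\A_d$ and
$\cS_d$ into finite-dimensional subspaces of themselves. In the topology of
entrywise convergence these subspaces are closed and $\Sigma_n$ is continuous,
which gives the two inclusions. In particular, the unit ball of $\cS_d$ is
weak-$*$ dense in that of $\V_d$, and likewise for $\A_d$ and $\cL_d$. The last
assertions follow.
\end{proof}

\subsection{Absolute continuity and singularity}
Let $\pi:\fT_d\to B(\fH)$ be a representation. We abbreviate $\pi(L_w)$ to $V_w$.
A vector $\zeta$ is \emph{wandering} if the family $(V_w\zeta)_{w\in\bF^+_d}$ is
orthonormal. A closed subspace $\fN$ invariant under $\pi(\A_d)$ is
\emph{absolutely continuous} if $a\mapsto\pi(a)|_\fN$ extends to a weak-$*$
continuous homomorphism $\cL_d\to B(\fN)$. As in \cite{CMT}, the representation
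$\pi$ is \emph{singular} if $\{0\}$ is the only such subspace. Thus $\pi$ has no
singular summand precisely when each non-zero reducing subspace contains a
non-zero absolutely continuous subspace. For a representation $\pi$ of $\cO_d$,
these terms refer to $\pi\circ q$.

\section{Bessel vectors and Riesz representations}\label{S:Riesz}

In this section we prove Theorem \ref{T:A}. We first isolate a subspace on which
weak-$*$ continuity can be checked by hand, and then show that it contains the
vector $\xi$.

\subsection{Bessel vectors}
Let $\pi:\fT_d\to B(\fH)$ be a representation. Call $x\in\fH$ a \emph{Bessel
vector} if
\[
\sum_{w\in\bF^+_d}|\ip{V_wx,y}|^2<\infty,\quad y\in\fH.
\]
These vectors form a linear subspace, which contains all wandering vectors by
Bessel's inequality. Let $\fB_\pi$ be its closure.

\begin{lemma}\label{L:bessel}
The following statements hold.
\begin{enumerate}[{\rm (i)}]
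\item The space $\fB_\pi$ is invariant under $\pi(\A_d)$ and under the commutant
$\pi(\fT_d)'$.
\item For $x,y\in\fB_\pi$, the functional $s\mapsto\ip{\pi(s)x,y}$ on $\cS_d$ has
a weak-$*$ continuous extension to $\V_d$.
\item Every closed $\pi(\A_d)$-invariant subspace $\fN\subset\fB_\pi$ is
absolutely continuous.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) This follows from the identities $V_wV_jx=V_{wj}x$ and
$\ip{V_wCx,y}=\ip{V_wx,C^*y}$ for $C\in\pi(\fT_d)'$.

(ii) The functionals admitting such an extension form a norm closed space by Lemma
\ref{L:fejer}, so we may assume that $x$ and $y$ are Bessel vectors. Then
\[
g=\sum_{w}\ip{y,V_wx}e_w \qand h=\sum_{w\neq\emptyset}\ip{x,V_wy}e_w
\]
belong to $\fF^2_d$, and we claim that
\begin{equation}\label{E:twoterm}
\ip{\pi(s)x,y}=\ip{se_\emptyset,g}+\ip{sh,e_\emptyset},\quad s\in\cS_d.
\end{equation}
For $s=L_w$ the right side is $\ip{V_wx,y}+0$, and for $s=L_w^*$ with
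$w\neq\emptyset$ it is $0+\ip{x,V_wy}$. These operators span a dense subspace of
$\cS_d$, so \eqref{E:twoterm} holds. Its right side is weak-$*$ continuous on
$B(\fF^2_d)$.

(iii) Put $\Gamma(s)=P_\fN\pi(s)|_\fN$ for $s\in\cS_d$. Each $\omega\in B(\fN)_*$
is a norm convergent sum of vector functionals, so
$\omega\circ\Gamma\in(\V_d)_*$ by (ii) and Lemma \ref{L:fejer}. The adjoint of the
contraction $\omega\mapsto\omega\circ\Gamma$ is a weak-$*$ continuous map
$\V_d\to B(\fN)$ extending $\Gamma$. It is multiplicative on $\A_d$, and hence on
$\cL_d$, because multiplication is separately weak-$*$ continuous.
\end{proof}

\subsection{Construction of the Riesz representation}
Analyticity enters the argument only through the following lemma.

\begin{lemma}\label{L:wandering}
Let $\pi:\fT_d\to B(\fH)$ be a representation with a cyclic vector $\eta$, and let
$\xi\in\fH$ be a non-zero vector with $\pi(\A_d)\xi\perp\eta$. Then
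$\ol{\pi(\A_d)\xi}$ has an orthonormal basis of the form
$(V_w\zeta)_{w\in\bF^+_d}$. In particular, $\xi\in\fB_\pi$.
\end{lemma}
\begin{proof}
Consider the decreasing subspaces
$\fM_n=\ol{\operatorname{span}}\{V_w\xi:|w|\geq n\}$, $n\geq0$. If $|w|\geq|u|$,
then $L_u^*L_w$ is either zero or of the form $L_{w'}$. Therefore
\[
\ip{V_w\xi,V_uV_v^*\eta}=\ip{\pi(L_vL_u^*L_w)\xi,\eta}=0
\]
for every word $v$; that is, $V_uV_v^*\eta\perp\fM_{|u|}$. The operators
$L_uL_v^*$ span a dense subspace of $\fT_d$ and $\eta$ is cyclic, so
$\bigcap_n\fM_n=\{0\}$.

Let $\zeta=\xi-P_{\fM_1}\xi$, so that $\fM_0=\bC\zeta\oplus\fM_1$. Apply to this
decomposition the isometries $V_w$ with $|w|=n$, whose ranges are orthogonal, and
sum. We find
\[
\fM_n=\Big(\bigoplus_{|w|=n}\bC V_w\zeta\Big)\oplus\fM_{n+1},\quad n\geq0.
\]
As the $\fM_n$ have trivial intersection, $\fM_0=\bigoplus_w\bC V_w\zeta$. Since
$\xi\neq0$ we have $\zeta\neq0$, and normalizing $\zeta$ gives the basis. Each of
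its members is wandering, so $\fM_0\subset\fB_\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Let $(\pi,\xi,\eta)$ be the polar triple of $\tau$, acting on $\fH$. Lemma
\ref{L:polar} gives the uniqueness statement, the formula for $|\tau|$ and the
cyclicity of $\eta$. We may thus apply Lemma \ref{L:wandering} to $\pi\circ q$.
The unitary $e_w\mapsto V_w\zeta$ intertwines the actions of $\A_d$ on $\fF^2_d$
and on $\ol{\pi(q(\A_d))\xi}$, so the triple is a Riesz representation.

Let $P$ be the projection onto a non-zero reducing subspace. Then $P\xi\neq0$
because $\xi$ is cyclic. Since $\xi\in\fB_{\pi\circ q}$, Lemma \ref{L:bessel}(i)
shows that $P\fH\cap\fB_{\pi\circ q}$ is an invariant subspace containing $P\xi$.
It is absolutely continuous by Lemma \ref{L:bessel}(iii). Hence $\pi$ has no
singular summand.
\end{proof}

\section{Duality and weak-$*$ continuous extensions}\label{S:ext}

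We now apply the same two lemmas in the universal representation $\pi_u$ of
$\fT_d$ on $\fH_u$. Every cyclic representation is a direct summand of $\pi_u$, up
to unitary equivalence, and $\fT_d^{**}$ is identified with the von Neumann
algebra $\pi_u(\fT_d)''$ \cite[Section 12.1]{Dix}. We suppress $\pi_u$ from the
notation. The bidual of a closed subspace $X\subset\fT_d$ is identified with its
weak-$*$ closure in $\fT_d^{**}$, which equals $X^{\perp\perp}$ by the bipolar
theorem.

\subsection{The universal structure projection}
Let $\fp$ be the projection onto $\fB_{\pi_u}$, and \emph{define} $\fq=I-\fp$.
Both projections lie in $\fT_d^{**}$ by Lemma \ref{L:bessel}(i). The identity
representation of $\fT_d$ is cyclic, so we may regard $\fF^2_d$ as a reducing
subspace of $\fH_u$. Restriction to it is the weak-$*$ continuous representation
$\iota:\fT_d^{**}\to B(\fF^2_d)$ with $\iota(t)=t$ for $t\in\fT_d$. Each $e_w$ is
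wandering, so
\begin{equation}\label{E:iota}
\iota(\fq)=0.
\end{equation}

Next, let $\tau$ be a bounded linear functional on $\fT_d$ vanishing on $\A_d$. By
Lemmas \ref{L:polar} and \ref{L:wandering}, there are $\xi,\eta\in\fH_u$ (both
zero if $\tau=0$) such that
\begin{equation}\label{E:vectors}
\fq\xi=0,\quad \eta\in\ol{\fT_d\xi} \qand
\wh\tau(x)=\ip{x\xi,\eta},\quad x\in\fT_d^{**}.
\end{equation}

\begin{proposition}\label{P:q}
We have $t\fq\in\A_d^{**}$ for every $t\in\fT_d$. Furthermore, $\fq$ is the unique
projection in $\A_d^{**}$ with properties {\rm (a)} and {\rm (b)}.
\end{proposition}
\begin{proof}
By \eqref{E:vectors}, $\wh\tau(t\fq)=0$ for every $\tau\in\A_d^\perp$. Hence
$t\fq\in\A_d^{\perp\perp}=\A_d^{**}$. In particular, $\fq$ and $\fp$ lie in
$\A_d^{**}$.

Property (a) says that the range of $\fp$ is invariant under $\A_d$, which holds
by Lemma \ref{L:bessel}(i). Thus $\A_d^{**}\fp$ is a weak-$*$ closed algebra with
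unit $\fp$, in which $\A_d\fp$ is weak-$*$ dense. By \eqref{E:iota}, $\iota$
restricts to a unital, completely contractive, weak-$*$ continuous homomorphism
$\Phi:\A_d^{**}\fp\to\cL_d$ with $\Phi(a\fp)=a$ for $a\in\A_d$. Lemma
\ref{L:bessel}(iii) gives a weak-$*$ continuous map $\Psi$ on $\cL_d$ with
$\Psi(a)=a\fp$ for $a\in\A_d$. Since $\Psi(b)$ is the weak-$*$ limit of
$\Sigma_n(b)\fp$, this map is completely contractive and takes values in
$\A_d^{**}\fp$. By weak-$*$ density, $\Phi$ and $\Psi$ are mutually inverse. This
proves (b).

If a projection $r\in\A_d^{**}$ satisfies (b), then by weak-$*$ continuity the
corresponding isomorphism sends $x(I-r)$ to $\iota(x)$ for all $x\in\A_d^{**}$. So
for such $x$, we have $\iota(x)=0$ exactly when $x=xr$. This determines $r$ as the
largest projection in $\A_d^{**}\cap\ker\iota$.
\end{proof}

\subsection{The extension criterion}
In \eqref{E:vectors} the projection $\fq$ always annihilates $\xi$. The point of
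the commutator condition is that it makes $\fq$ annihilate $\eta$ as well.

\begin{proof}[Proof of Theorem \ref{T:B}]
For $a\in\A_d$, the elements $\fq a^*$ and $a^*\fq$ are adjoints of elements of
$\A_d^{**}$, so they lie in $\cS_d^{**}$. If $\tau$ has an extension
$\omega\in(\V_d)_*$, then $\wh\tau=\omega\circ\iota$ on $\cS_d^{**}$, and
\eqref{E:iota} gives $\wh\tau(\fq a^*-a^*\fq)=0$.

Conversely, assume this condition. Extend $\tau$ to $\fT_d$ by the Hahn--Banach
theorem, and take $\xi,\eta$ as in \eqref{E:vectors}. Since $\fq\xi=0$,
\[
0=\ip{(\fq a^*-a^*\fq)\xi,\eta}=\ip{\xi,a\fq\eta},\quad a\in\A_d.
\]
By weak-$*$ continuity, $\ip{\xi,a\fq\eta}=0$ for all $a\in\A_d^{**}$. Proposition
\ref{P:q} allows the choice $a=t^*\fq$, which yields
\[
\ip{t\xi,\fq\eta}=0,\quad t\in\fT_d.
\]
As $\eta\in\ol{\fT_d\xi}$, we obtain $\|\fq\eta\|^2=\ip{\eta,\fq\eta}=0$. Thus
both $\xi$ and $\eta$ lie in $\fB_{\pi_u}$, and Lemma \ref{L:bessel}(ii) provides
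the desired extension.
\end{proof}

We end by noting that the classical theorem is a consequence of this proof. When
$d=1$, the algebra $\A_1^{**}$ is commutative, so the condition in Theorem
\ref{T:B} always holds. Identify $\fF^2_1$ with the Hardy space $H^2$ and $\cO_1$
with $\mathrm{C}(\bT)$. If a measure $\mu$ on $\bT$ annihilates the analytic
polynomials, then Theorem \ref{T:B} gives $g_k,h_k\in H^2$ with
$\sum_k\|g_k\|\|h_k\|<\infty$ and
\[
\int_\bT q(s)\,d\mu=\sum_k\ip{sg_k,h_k},\quad s\in\cS_1.
\]
Taking $s=L_1^n$ and $s=L_1^{*n}$, we see that $\mu$ has the same Fourier
coefficients as the integrable function $\sum_kg_k\ol{h_k}$. Hence $\mu$ is
absolutely continuous.

\begin{thebibliography}{99}

\bibitem{BC} D.~P. Blecher and R.~Clou\^atre,
\emph{Null projections and noncommutative function theory in operator algebras},
arXiv:2404.04788.

\bibitem{CH} R.~Clou\^atre and M.~Hartz,
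\emph{Lebesgue decompositions and the Gleason--Whitney property for operator
algebras}, arXiv:2211.04366.

\bibitem{CMT} R.~Clou\^atre, R.~T.~W. Martin and E.~J. Timko,
\emph{Analytic functionals for the non-commutative disc algebra},
arXiv:2104.02130.

\bibitem{CT} R.~Clou\^atre and E.~J. Timko,
\emph{Non-commutative measure theory: Henkin and analytic functionals on
$\mathrm{C}^*$-algebras}, arXiv:2105.11295.

\bibitem{DKP} K.~R. Davidson, E.~Katsoulis and D.~R. Pitts,
\emph{The structure of free semigroup algebras},
J. Reine Angew. Math. \textbf{533} (2001), 99--125.

\bibitem{DLP} K.~R. Davidson, J.~Li and D.~R. Pitts,
\emph{Absolutely continuous representations and a Kaplansky density theorem for
free semigroup algebras}, J. Funct. Anal. \textbf{224} (2005), 160--191.

\bibitem{DP} K.~R. Davidson and D.~R. Pitts,
\emph{Invariant subspaces and hyper-reflexivity for free semigroup algebras},
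Proc. London Math. Soc. (3) \textbf{78} (1999), 401--430.

\bibitem{Dix} J.~Dixmier, \emph{$\mathrm{C}^*$-algebras},
North-Holland, Amsterdam, 1977.

\bibitem{HL} H.~Helson and D.~Lowdenslager,
\emph{Prediction theory and Fourier series in several variables},
Acta Math. \textbf{99} (1958), 165--202.

\bibitem{JMT} M.~T. Jury, R.~T.~W. Martin and E.~J. Timko,
\emph{A non-commutative F. and M. Riesz theorem},
J. Operator Theory \textbf{90} (2023), 569--604.

\bibitem{Ken} M.~Kennedy,
\emph{Wandering vectors and the reflexivity of free semigroup algebras},
J. Reine Angew. Math. \textbf{653} (2011), 47--73.

\bibitem{Pop} G.~Popescu,
\emph{Isometric dilations for infinite sequences of noncommuting operators},
Trans. Amer. Math. Soc. \textbf{316} (1989), 523--536.

\end{thebibliography}

\end{document}
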